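# Complex Hyperbolic Structures on Trivial Disc Bundles. A Formula for the Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anan′in and Gusevskii proved that the trivial disc bundle over a closed orientable surface $\Sigma$ of genus $2$ carries a complex hyperbolic structure. We give a short proof, valid in every genus $\ge2$, by writing down the metric on the product of $\Sigma$ and a disc. The formula involves a holomorphic $1$-form and two functions found by monotone iteration. Completeness, the relation $2(\chi+e)=3\tau$, and a holomorphic filling of $\Sigma\times\mathbb S^1$ are read off from it. The resulting bundles have no holomorphic section.

## 1. Introduction

Can the product of a closed orientable surface $\Sigma$ and an open disc $\mathbb D$ be a quotient of the complex hyperbolic plane? Anan′in and Gusevskii [AGu] showed that it can, already in genus $2$, and so also answered [Eli, Open Question 8.1] on holomorphically fillable contact structures on $\Sigma\times\mathbb S^1$. Their example satisfies $2(\chi+e)=3\tau$, where $\chi$ is the Euler characteristic of $\Sigma$, $e=0$ is the Euler number of the bundle, and $\tau$ is the Toledo invariant. Theorem 3.4 below contains all these assertions, for every genus $\ge2$.

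The proof in [AGu] rests on the theory of transversal triangles of bisectors [AGG], a version of Poincaré's polyhedron theorem, a topological calculation of $e$, and inequalities checked numerically. The later trivial bundles of Botós and Grossi [BGr] also come from polyhedra bounded by bisectors. With the correction of the Euler number proposed in [Bot], the examples of [GKL] include trivial bundles too, but only when $3$ divides $\chi$.

We begin with the manifold $\Sigma\times\mathbb D$, so there is no Euler number to calculate. We equip it with a metric
$$\frac{|\alpha|^2}{1-|w|^2}+\frac{|dw+\overline\beta-w\theta-w^2\beta|^2}{(1-|w|^2)^2},\qquad w\in\mathbb D,$$
where $|\alpha|^2$ is a metric on $\Sigma$ and $\beta,\theta$ are $1$-forms on $\Sigma$. One identity between $3\times3$ matrices shows that this metric is locally complex hyperbolic (Section 2). It is complete because $\Sigma$ is compact, and this replaces the proof of discreteness (Section 3). The ingredients are constructed in Section 4. Apart from the basic theory of Riemann surfaces, we use only the Frobenius theorem, the fact that a local isometry from a complete manifold is a covering, and the linear theory of the Laplacian.

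Several ideas are borrowed. Equations (1) below are a Toda system, namely Hitchin's equations [Hit] for a Hodge bundle of length three. Loftin and McIntosh [LMc] studied these bundles, and the associated curve outside the ball (our $p$), through the nonabelian Hodge correspondence [Hit, Sim], without proving discreteness for the ones we need. Reading a developing map from a Higgs bundle is Baraglia's method (see [Ale]), and fibrations by orthogonal complements along a surface appear in [CTT]. Discreteness is derived from Higgs bundles with a nowhere vanishing component in [Fil] and, for $\mathrm{PU}(2,n+1)$ with $n\ge1$, in [LZh]. The iteration in Section 4 is the method of sub- and supersolutions, used in [KWa] for one equation and in [GLi] for Toda systems.

Closely related are the preprint [BDL] and the work *Geometric Structures Arising From $\mathrm{SU}(n+1,1)$-Higgs Bundles* cited there. We have not been able to consult their full texts. They may well cover the discreteness of the representations used here, and we claim no priority for that fact. Our contribution is a direct proof that needs no nonabelian Hodge theory, no curvature estimates for the solution, and no theory of Anosov representations.

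## 2. The Potentials and the Metric

In this section, we construct a locally complex hyperbolic metric on $\Sigma\times\mathbb D$, where $\mathbb D:=\{w\in\mathbb C\mid|w|<1\}$.

**2.1. Preliminaries.** Let $V$ be $\mathbb C^3$ with a hermitian form $\langle-,-\rangle$ of signature $++-$, linear in the first argument. The negative points of $\mathbb{CP}V$ form the complex hyperbolic plane $\mathrm BV$, and the isotropic points form its boundary sphere $\mathrm SV$. The metric of $\mathrm BV$, of holomorphic curvature $-4$, is
$$ds^2=\frac{|\langle dv,v\rangle|^2-\langle v,v\rangle\langle dv,dv\rangle}{\langle v,v\rangle^2}.$$
This expression does not change if a multiple of $v$ is added to $dv$. The group of holomorphic isometries is $\mathrm{PU}(2,1)$.

Let $\kappa$ be the Kähler form, taken positive on complex curves. The Toledo invariant of a complex hyperbolic disc bundle over $\Sigma$ is $\tau:=-\frac2\pi\int\kappa$, the integral being over a section. This is the convention of [AGu], where $\omega=-\kappa$.

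Fix any closed Riemann surface $\Sigma=H/G$ of genus $\ge2$. Here $H$ is the upper half-plane with coordinate $z$, and $G\simeq\pi_1\Sigma$. Put $\rho:=-\log\operatorname{Im}z$. The hyperbolic metric $\mathrm e^{2\rho}|dz|^2$ has area form $dA$ and Laplacian $\Delta=4\mathrm e^{-2\rho}\partial_z\partial_{\bar z}$, and
$$\Delta\rho=1,\qquad i\partial\overline\partial f=\tfrac12\Delta f\,dA,\qquad\int_\Sigma dA=-2\pi\chi.$$
We identify functions and forms on $\Sigma$ with $G$-invariant ones on $H$. Finally, fix any holomorphic $1$-form $\varphi\not\equiv0$ on $\Sigma$.

**2.2. The Potentials.** The construction uses two smooth functions $x,y:H\to\mathbb R$ with the following properties. Their existence is Proposition 4.2.

- The functions $x-\frac23\rho$ and $y-\frac13\rho$ are $G$-invariant.
- The forms $\alpha:=\mathrm e^{2x-y}dz$ and $\beta:=\mathrm e^{2y-x}\varphi$ satisfy
$$2\partial\overline\partial x=\alpha\wedge\overline\alpha,\qquad2\partial\overline\partial y=\beta\wedge\overline\beta.\tag{1}$$

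Define the purely imaginary $1$-forms
$$\xi:=(\partial-\overline\partial)x,\qquad\zeta:=(\partial-\overline\partial)y,\qquad\theta:=2\zeta-\xi.$$
By the first property, $2y-x$ and $2x-y-\rho$ are $G$-invariant. Hence $\beta$ and $\theta$ are forms on $\Sigma$, and $|\alpha|^2$ is a Riemannian metric on $\Sigma$. Each element of $G$ multiplies $\alpha$ by a function of modulus $1$.

**2.3. Lemma.** *There exist smooth maps $p,n,q:H\to V$ with constant Gram matrix $J:=\operatorname{diag}(1,-1,1)$ such that*
$$d\begin{pmatrix}p\\n\\q\end{pmatrix}=\Omega\begin{pmatrix}p\\n\\q\end{pmatrix},\qquad\Omega:=\begin{pmatrix}\xi&\overline\alpha&0\\\alpha&\zeta-\xi&\overline\beta\\0&\beta&-\zeta\end{pmatrix}.$$

**Proof.** Both $\alpha$ and $\beta$ are multiples of $dz$, so $\alpha\wedge\beta=0$ and
$$\Omega\wedge\Omega=\begin{pmatrix}\overline\alpha\wedge\alpha&-\overline\alpha\wedge(2\xi-\zeta)&0\\\alpha\wedge(2\xi-\zeta)&\overline\beta\wedge\beta-\overline\alpha\wedge\alpha&-\overline\beta\wedge(2\zeta-\xi)\\0&\beta\wedge(2\zeta-\xi)&-\overline\beta\wedge\beta\end{pmatrix}.$$
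Since $dz$ and $\varphi$ are closed, the definitions of $\alpha$ and $\beta$ give
$$d\alpha=\alpha\wedge(2\xi-\zeta),\qquad d\beta=\beta\wedge(2\zeta-\xi).$$
Since $d(\partial-\overline\partial)=-2\partial\overline\partial$, equations (1) read
$$d\xi=\overline\alpha\wedge\alpha,\qquad d\zeta=\overline\beta\wedge\beta.$$
Thus $d\Omega=\Omega\wedge\Omega$. By the Frobenius theorem, our linear system has a solution on the simply connected $H$ with any prescribed value at one point. We prescribe a basis with Gram matrix $J$.

The Gram matrix $Q$ of the solution satisfies $dQ=\Omega Q+Q\overline\Omega{}^{\,t}$. The constant matrix $J$ satisfies the same equation because $\Omega J$ is skew-hermitian. Therefore $Q=J$. $\blacksquare$

We now parametrize the projective line polar to $p(z)$ by putting
$$D:H\times\mathbb C\to\mathbb{CP}V,\qquad D(z,w):=[v],\qquad v:=n(z)+wq(z).$$
As $\langle v,v\rangle=|w|^2-1$, we have $D^{-1}(\mathrm BV)=H\times\mathbb D$ and $D^{-1}(\mathrm SV)=H\times\mathbb S^1$. Let $G$ act on $H\times\mathbb C$ through the first factor only. The form
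$$\eta:=dw+\overline\beta-w\theta-w^2\beta$$
is $G$-invariant.

**2.4. Proposition.** *The map $D$ is a local diffeomorphism. The complex structure it induces on $H\times\mathbb C$ has $\alpha,\eta$ as a basis of $(1,0)$-forms. The metric it induces on $H\times\mathbb D$ is*
$$ds^2=\frac{|\alpha|^2}{1-|w|^2}+\frac{|\eta|^2}{(1-|w|^2)^2}.\tag{2}$$
*Both the complex structure and the metric are $G$-invariant.*

**Proof.** By Lemma 2.3,
$$dv=(\zeta-\xi+w\beta)\,v+\alpha\,p+\eta\,q.$$
The vectors $p,q$ give a basis of $V/\mathbb Cv$, in which the differential of $D$ is $(\alpha,\eta)$. This differential is injective: $\alpha=0$ forces $dz=0$, and then $\eta=dw$. This proves the first two assertions.

Substituting $\alpha p+\eta q$ for $dv$ in the metric of 2.1, we get the numerator
$$|w|^2|\eta|^2+(1-|w|^2)\big(|\alpha|^2+|\eta|^2\big)=(1-|w|^2)|\alpha|^2+|\eta|^2,$$
which gives (2). The invariance holds because $G$ preserves $w$ and $\eta$ and multiplies $\alpha$ by functions of modulus $1$. $\blacksquare$

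Thus $N:=\Sigma\times\mathbb C$ becomes a complex surface, and its open subset $M:=\Sigma\times\mathbb D$ is locally isomorphic to $\mathrm BV$ as a Kähler manifold.

## 3. A Little Riemannian Geometry and a Look at the Boundary

In this section, we show that $M$ is a quotient of $\mathrm BV$, and we find its Toledo invariant and its ideal boundary.

**3.1. Proposition.** *The manifold $M$ is complete, and $D:H\times\mathbb D\to\mathrm BV$ is a diffeomorphism.*

**Proof.** The function $\psi:=-\log(1-|w|^2)$ is proper on $M$. Since $\theta$ is imaginary,
$$2\operatorname{Re}(\overline w\eta)=d|w|^2+2(1-|w|^2)\operatorname{Re}(w\beta),$$
that is,
$$d\psi=\frac{2\operatorname{Re}(\overline w\eta)}{1-|w|^2}-2\operatorname{Re}(w\beta).$$
As $\Sigma$ is compact, $|\beta|\le C|\alpha|$ for some constant $C$. By (2), $|d\psi|\le2(1+C)\,ds$. So $\psi$ is both proper and Lipschitz. Hence closed bounded subsets of $M$ are compact, and $M$ is complete.

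Its covering $H\times\mathbb D$ is then complete as well, so the local isometry $D$ is a covering of the simply connected $\mathrm BV$. $\blacksquare$

By means of $D$, the group $G$ acts on $\mathrm BV$ freely and properly discontinuously by holomorphic isometries. It is therefore a discrete subgroup of $\mathrm{PU}(2,1)$, and $M=\mathrm BV/G$.

**3.2. Proposition.** *The Toledo invariant of $M$ is $\frac23\chi$.*

**Proof.** By Proposition 2.4,
$$\kappa=\frac i2\Big(\frac{\alpha\wedge\overline\alpha}{1-|w|^2}+\frac{\eta\wedge\overline\eta}{(1-|w|^2)^2}\Big).$$
On the section $w=0$ we have $\eta=\overline\beta$. By (1), $\kappa$ restricts there to $i\partial\overline\partial(x-y)$, so
$$\tau=-\frac1\pi\int_\Sigma\Delta(x-y)\,dA.\tag{3}$$
The difference $x-y-\frac13\rho$ is a function on $\Sigma$, so its Laplacian has zero integral. Hence $\tau=-\frac1{3\pi}\int_\Sigma dA=\frac23\chi$. $\blacksquare$

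**3.3. Proposition.** *The compact domain $\overline M=\Sigma\times\overline{\mathbb D}$ in the complex surface $N$ is strictly pseudoconvex. Its boundary $\Sigma\times\mathbb S^1$ is the ideal boundary of $M$.*

**Proof.** The holomorphic charts given by $D$ identify $\overline M$ locally with the closed ball $\mathrm BV\cup\mathrm SV$. This proves the first assertion.

The local homeomorphism $D:H\times\overline{\mathbb D}\to\mathrm BV\cup\mathrm SV$ is injective on a dense open set, hence injective. Its image is $\mathrm BV\cup U$ with $U$ open in $\mathrm SV$. The orbits of $G$ do not accumulate in this image, so $U$ lies in the domain of discontinuity $U'\subset\mathrm SV$ of $G$. The set $(\mathrm BV\cup U)/G=\overline M$ is compact and dense in the Hausdorff space $(\mathrm BV\cup U')/G$. Therefore $U=U'$. $\blacksquare$

Propositions 3.1–3.3 together give the following result.

**3.4. Theorem.** *Let $\Sigma$ be a closed oriented surface of genus $\ge2$. There is a discrete subgroup $G\simeq\pi_1\Sigma$ of $\mathrm{PU}(2,1)$ such that $M=\mathrm BV/G$ is diffeomorphic to the trivial bundle $\Sigma\times\mathbb D$. It has $e=0$ and $\tau=\frac23\chi$, so $2(\chi+e)=3\tau$.*

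*Moreover, $M$ is a relatively compact, strictly pseudoconvex domain in a complex surface, bounded by its ideal boundary $\Sigma\times\mathbb S^1$. In particular, the complex tangencies form a holomorphically fillable contact structure on $\Sigma\times\mathbb S^1$.* $\blacksquare$

In genera $2$ and $3$ we obtain $\tau=-\frac43$ and $\tau=-\frac83$, as for the examples of [AGu].

**3.5. Remark.** The relation $2(\chi+e)=3\tau$ led Anan′in and Gusevskii to ask whether their bundle has a holomorphic section. Our $M$ contains no compact complex curve at all.

Indeed, $\kappa-\frac i4\alpha\wedge\overline\alpha$ is a closed positive $(1,1)$-form on $M$. On the section $w=0$ it equals $-\frac i2\partial\overline\partial(2y-x)$, which is exact because $2y-x$ is a function on $\Sigma$. So this form is exact on $M$, and Stokes' theorem excludes compact curves. This does not decide the question for the particular group of [AGu].

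## 4. Existence of the Potentials: A Little Elementary Analysis

In this section, we construct the functions of 2.2. We need two standard facts about the Laplacian on $\Sigma$.

- Every smooth function with zero integral is the Laplacian of a smooth function.
- For a constant $k>0$, the operator $(k-\Delta)^{-1}$ is compact on $C^0(\Sigma)$, preserves inequalities (the maximum principle), and maps $C^m(\Sigma)$ into $C^{m+1}(\Sigma)$ for all $m\ge0$.

**4.1. Lemma** (compare with [KWa] and [GLi])**.** *Let $a_1,a_2\ge0$ be smooth functions on $\Sigma$, neither identically zero, and let $b_1,b_2>0$ be constants. Then there exist smooth real functions $u_1,u_2$ on $\Sigma$ such that*
$$\Delta u_1=a_1\mathrm e^{4u_1-2u_2}-b_1,\qquad\Delta u_2=a_2\mathrm e^{4u_2-2u_1}-b_2.$$

**Proof.** Write the system as $\Delta u=F(u)$ with $u=(u_1,u_2)$. Operations and inequalities for pairs are understood componentwise, and $\{j,l\}=\{1,2\}$.

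Choose constants $t_j>0$ such that $t_ja_j-b_j$ has zero integral, and solve $\Delta f_j=t_ja_j-b_j$. For a constant $c$, we have $F_j(f\pm c)=a_j\mathrm e^{4f_j-2f_l\pm2c}-b_j$. So, for sufficiently large $c>0$,
$$F(f-c)\le\Delta f\le F(f+c).\tag{4}$$

Let $K$ be the set of continuous pairs $u$ with $f-c\le u\le f+c$. Take $k>0$ such that $k\ge4a_j\mathrm e^{4u_j-2u_l}$ for all $u\in K$ and both $j$. In this range, $ku_j-F_j(u)$ is nondecreasing in both $u_j$ and $u_l$. Hence the continuous operator
$$Tu:=(k-\Delta)^{-1}\big(ku-F(u)\big)$$
preserves inequalities on $K$. By (4), $T(f-c)\ge f-c$ and $T(f+c)\le f+c$. Therefore $TK\subset K$, and the sequence $T^m(f-c)$ is nondecreasing.

Since $TK$ is relatively compact, this sequence converges uniformly to some $u=Tu$. If $u$ is of class $C^m$, then $u=Tu$ is of class $C^{m+1}$. So $u$ is smooth and $\Delta u=F(u)$. $\blacksquare$

**4.2. Proposition.** *There exist functions $x,y$ with the properties listed in 2.2.*

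**Proof.** Write $\varphi=\phi\,dz$. The function $|\phi|^2\mathrm e^{-2\rho}$ is $G$-invariant and not identically zero. Apply Lemma 4.1 with
$$a_1:=2,\qquad a_2:=2|\phi|^2\mathrm e^{-2\rho},\qquad b_1:=\tfrac23,\qquad b_2:=\tfrac13,$$
and put $x:=u_1+\frac23\rho$ and $y:=u_2+\frac13\rho$. Since $\Delta\rho=1$,
$$\Delta x=2\mathrm e^{-2\rho}\mathrm e^{4x-2y},\qquad\Delta y=2\mathrm e^{-2\rho}|\phi|^2\mathrm e^{4y-2x}.$$
These are equations (1). $\blacksquare$

This completes the proof of Theorem 3.4.

**4.3. Remark.** The same argument gives a complex hyperbolic disc bundle with $2(\chi+e)=3\tau$ for every integer $e$ with $\frac12\chi<e\le-\chi$.

An effective divisor of degree $-\chi-e$ provides a holomorphic line bundle $L$ of degree $e$ and a holomorphic $L^{-1}$-valued $1$-form $\varphi\not\equiv0$. Give $L^{-1}$ a hermitian metric of constant curvature, and trivialize it over $H$ by a holomorphic section of length $\mathrm e^r$. Then $\Delta r=-e/\chi$. Apply Lemma 4.1 with
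$$a_1:=2,\qquad a_2:=2|\phi|^2\mathrm e^{2r-2\rho},\qquad b_1:=\tfrac13(2-e/\chi),\qquad b_2:=\tfrac13(1-2e/\chi).$$
The functions $x:=u_1+\frac13(2\rho+r)$ and $y:=u_2+\frac13(\rho+2r)$ satisfy (1), and $|\alpha|^2$ is still a metric on $\Sigma$.

For $\gamma\in G$, we now have $\gamma^*\beta=\varepsilon\beta$ and $\gamma^*\theta=\theta-d\varepsilon/\varepsilon$, where $\varepsilon$ is the factor of automorphy of $L^{-1}$ divided by its modulus. Let $\gamma$ act by $(z,w)\mapsto(\gamma z,\overline\varepsilon w)$. Then $\gamma^*\eta=\overline\varepsilon\eta$, so the complex structure and the metric (2) descend to the unit disc bundle of $L$. The proof of Proposition 3.1 is unchanged, and (3) gives $\tau=\frac23(\chi+e)$.

## 5. References

[AGG] S. Anan′in, C. H. Grossi, N. Gusevskii, *Complex hyperbolic structures on disc bundles over surfaces,* Int. Math. Res. Not. (2011), No. 19, 4295–4375

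[AGu] S. Anan′in, N. Gusevskii, *Complex hyperbolic structures on disc bundles over surfaces. II. Example of a trivial bundle,* arXiv:math/0512406

[Ale] D. Alessandrini, *Higgs bundles and geometric structures on manifolds,* SIGMA **15** (2019), Paper 039

[BDL] S. Bronstein, C. Davalo, Q. Li, *Anosov representations from cyclic Higgs bundles,* arXiv:2611.14302

[BGr] H. C. Botós, C. H. Grossi, *Quotients of the holomorphic 2-ball and the turnover,* arXiv:2109.08753

[Bot] H. C. Botós, *On the interplay between discrete invariants of complex hyperbolic disc bundles over surfaces,* arXiv:2308.04204

[CTT] B. Collier, N. Tholozan, J. Toulisse, *The geometry of maximal representations of surface groups into $\mathrm{SO}_0(2,n)$,* Duke Math. J. **168** (2019), 2873–2949

[Eli] Y. Eliashberg, *Contact 3-manifolds twenty years since J. Martinet's work,* Ann. Inst. Fourier **42** (1992), 165–192

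[Fil] S. Filip, *Uniformization of some weight 3 variations of Hodge structure, the Anosov property, and Lyapunov exponents,* arXiv:2110.07533

[GKL] W. M. Goldman, M. Kapovich, B. Leeb, *Complex hyperbolic manifolds homotopy equivalent to a Riemann surface,* Comm. Anal. Geom. **9** (2001), 61–95

[GLi] M. A. Guest, C.-S. Lin, *Nonlinear PDE aspects of the tt\* equations of Cecotti and Vafa,* arXiv:1010.1889

[Hit] N. J. Hitchin, *The self-duality equations on a Riemann surface,* Proc. London Math. Soc. **55** (1987), 59–126

[KWa] J. L. Kazdan, F. W. Warner, *Curvature functions for compact 2-manifolds,* Ann. of Math. **99** (1974), 14–47

[LMc] J. Loftin, I. McIntosh, *Equivariant minimal surfaces in $\mathbb{CH}^2$ and their Higgs bundles,* arXiv:1510.00553

[LZh] Q. Li, J. Zhang, *Non-maximal quasi-isometric $\mathrm{PU}_{2,n+1}$-representations via alternating surfaces in complex pseudo-hyperbolic spaces,* arXiv:2609.24672

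[Sim] C. T. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization,* J. Amer. Math. Soc. **1** (1988), 867–918
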